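\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\bib}[1]{\par\vspace{3mm}\noindent\textsc{#1}}
\title{Hyperuniform Dirichlet random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $W$ be the barycenter of $n\geq2$ independent uniform points of the unit sphere of $\R^d$, taken with Dirichlet weights $\mathcal{D}(q,\ldots,q)$. A theorem of Le Ca\"er, reproved by Letac and Piccioni, says that $W$ is hyperuniform exactly when $q=d-1$ or $q=\frac d2-1$. We prove it by elementary calculus, without Bessel functions, hypergeometric identities or orthogonal polynomials. Instead of computing the Stieltjes transform of a step, we work with the quotient of two transforms of consecutive orders. One change of variable then gives both families. The first two Taylor coefficients of the quotient come out factorized, and show that there is no other family.

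\vspace{4mm}\noindent\textsc{Keywords:} Dirichlet distribution, random flight, hyperuniformity, Stieltjes transform.

\vspace{4mm}\noindent\textsc{AMS classification:} 60E05, 60G50.
\end{abstract}

\section{Introduction}
Take $\Theta_1,\ldots,\Theta_n$ uniform on the unit sphere of $\R^d$ and $X=(X_1,\ldots,X_n)$ with Dirichlet law $\mathcal{D}(q_1,\ldots,q_n)$, these $n+1$ vectors being independent. The Dirichlet random walk and its length are
$$W=X_1\Theta_1+\cdots+X_n\Theta_n,\qquad R=\|W\|.$$
For a real number $k>d$, the walk is called \textit{hyperuniform of type} $k$ when $R^2\sim\beta(\frac d2,\frac{k-d}2)$. If $k$ is an integer, this means that $W$ has the law of the first $d$ coordinates of a uniform point of the unit sphere of $\R^k$.

Le Ca\"er (2010) found all the hyperuniform walks with $q_1=\cdots=q_n=q$. They form two families, $q=d-1$ and $q=\frac d2-1$. His proof of sufficiency is an induction on $n$ which relies on tabulated convolution integrals of Bessel functions; see also De Gregorio and Orsingher (2012). Letac and Piccioni (2014, Theorems 6 and 9) gave a shorter proof. They write a Stieltjes transform of $W$ as a product of hypergeometric functions, evaluate the factors with the help of a quadratic transformation of ${}_2F_1$, and deduce the moments of $R$. In both papers, necessity comes from eliminating $k$ between two moment equations. The number $n$ then cancels, a fact which Letac and Piccioni call a miracle and leave unexplained.

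The two families also occur, in one dimension, in the literature on randomly weighted averages. The first follows quickly from the additivity of gamma laws: see Homei (2016, Theorem 2.1), who traces it back to Van Assche (1987) and Johnson and Kotz (1990). The second is in Homei (2016, Theorem 3.1), where the closed form of the relevant transform is quoted. Demni (2009, 2016) derives that closed form from the generating function of the Gegenbauer polynomials, and again from a quadratic transformation.

Our proof starts from the same product formula as that of Letac and Piccioni. The new step is to pass to the quotient of two transforms of orders $q$ and $q+1$. This removes the $n$th power before any calculation is made. The transform of the second family never has to be evaluated, and the converse needs no elimination.

Section 2 proves the product formula and Section 3 proves the theorem. We assume only the usual relations between Gaussian, gamma, beta and Dirichlet laws, and the fact that moments determine the law of a bounded variable. Section 4, which is not needed for the theorem, recovers the law of $R$ for $q=d$.

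\section{The first coordinate of a Dirichlet random walk}
For real $d>1$, let $U_d$ have density proportional to $(1-u^2)^{(d-3)/2}$ on $(-1,1)$, and let $U_1$ be a fair random sign. When $d$ is an integer, $U_d$ is distributed as a coordinate of $\Theta_1$, as one sees by normalizing a standard Gaussian vector. The odd moments of $U_d$ vanish and, with $(a)_s=\Gamma(a+s)/\Gamma(a)$, the beta integral gives
\begin{equation}\label{mom}
\E(U_d^{2j})=\frac{(1/2)_j}{(d/2)_j};\qquad\text{thus}\quad \E(U_d^2)=\frac1d,\quad \E(U_d^4)=\frac3{d(d+2)}.
\end{equation}
For real $p$ and $-1<t<1$, put
$$I_{d,p}(t)=\E\left((1-tU_d)^{-p}\right).$$
The next statement is a form of Theorem 1 and Corollary 8 of Letac and Piccioni (2014). The argument for (\ref{prod}) is classical; see Pitman (2018, Section 5.4).

\head{Proposition 1.} Let $V$ be the first coordinate of $W$ and let $Q=q_1+\cdots+q_n$. Then
\begin{equation}\label{prod}
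\E\left((1-tV)^{-Q}\right)=\prod_{i=1}^nI_{d,q_i}(t),\qquad -1<t<1.
\end{equation}
The walk is hyperuniform of type $k$ if and only if this function equals $I_{k,Q}$.

\head{Proof.} Write $X_i=Y_i/S$, where the $Y_i$ are independent gamma variables of shapes $q_i$, independent of the $\Theta_i$. Their sum $S$ has shape $Q$ and is independent of $V$. Since $SW=\sum Y_i\Theta_i$, and since $\E(e^{zY})=(1-z)^{-p}$ for $z<1$ and $Y$ gamma of shape $p$, both sides of (\ref{prod}) equal $\E(e^{tSV})$.

The coefficient of $t^j$ on the left of (\ref{prod}) is $(Q)_j\E(V^j)/j!$. So (\ref{prod}) equals $I_{k,Q}$ if and only if $V$ and $U_k$ have the same moments. By rotation invariance $V\sim RU_d$, with independent factors. By (\ref{mom}) the condition becomes $\E(R^{2j})=(d/2)_j/(k/2)_j$ for all $j$, and these are the moments of $\beta(\frac d2,\frac{k-d}2)$. $\square$

\section{The hyperuniform walks}

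\noindent\textbf{Theorem 2.} Let $d,n$ be positive integers, let $q>0$ and $k>d$ be real, and let $X\sim\mathcal{D}(q+m,q,\ldots,q)$ with $m\in\{0,1\}$. Then $W$ is hyperuniform of type $k$ if and only if $n\geq2$ and one of the following holds:
\begin{enumerate}
\item $d\geq2$, $q=d-1$ and $k=n(d-1)+1$;
\item $d\geq3$, $q=\frac d2-1$ and $k=n(d-2)+2$.
\end{enumerate}

\noindent The proof concerns the quotient
$$\rho_{d,q}(t)=\frac{I_{d,q}(t)}{I_{d,q+1}(t)}.$$
Directly from the definition of $I_{d,q}$, for $q>0$,
\begin{equation}\label{diff}
I_{d,q+1}(t)-I_{d,q}(t)=\E\left(tU_d(1-tU_d)^{-q-1}\right)=\frac tq\,I_{d,q}'(t).
\end{equation}
Part (a) of the following lemma will give sufficiency, and part (b) necessity.

\head{Lemma 3.} Let $d\geq1$ and $q>0$ be real, and put $x=(q+1)/d$.
\begin{enumerate}
\item[(a)] If $x=1$ or $x=\frac12$, then $\rho_{d,q}(t)=(1-t^2)^x$.
\item[(b)] In all cases, as $t\to0$,
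$$1-\rho_{d,q}(t)=x\,t^2+x(1-x)\frac{q+2}{d+2}\,t^4+O(t^6).$$
\end{enumerate}

\head{Proof of Lemma 3.} (a) Here $d>1$. In the integral defining $I_{d,p}$, substitute $u=(t-v)/(1-tv)$. This is a bijection of $(-1,1)$, and
$$1-tu=\frac{1-t^2}{1-tv},\qquad \frac{1-u^2}{1-v^2}=\left|\frac{du}{dv}\right|=\frac{1-t^2}{(1-tv)^2}.$$
Collecting the powers of $1-t^2$ and of $1-tv$ gives, for every real $p$,
\begin{equation}\label{refl}
I_{d,p}(t)=(1-t^2)^{\frac{d-1}2-p}\,I_{d,\,d-1-p}(t).
\end{equation}
If $x=\frac12$, then $d-1-q=q+1$, and (\ref{refl}) with $p=q$ is the assertion. If $x=1$, divide (\ref{refl}) for $p=d-1$ by (\ref{refl}) for $p=d$, and use $I_{d,0}=I_{d,-1}=1$.

(b) The binomial series, (\ref{mom}) and the first equality in (\ref{diff}) give
\begin{align*}
I_{d,q+1}(t)-I_{d,q}(t)&=xt^2\left(1+\frac{q+2}2\cdot\frac{q+3}{d+2}\,t^2+O(t^4)\right),\\
I_{d,q+1}(t)&=1+\frac{q+2}2\,x\,t^2+O(t^4).
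\end{align*}
Divide, and note that $\frac{q+3}{d+2}-x=\frac{2(1-x)}{d+2}$ because $q+3=xd+2$. $\square$

\head{Proof of Theorem 2.} The density of $\mathcal{D}(q+1,q,\ldots,q)$ with respect to $\mathcal{D}(q,\ldots,q)$ is $nx_1$. Under the latter law the pairs $(X_i,\Theta_i)$ are exchangeable, so for bounded measurable $f$
$$\E(nX_1f(W))=\E((X_1+\cdots+X_n)f(W))=\E(f(W)).$$
Hence $W$ has the same law for $m=0$ and $m=1$, and we take $m=0$.

By Proposition 1, $W$ is hyperuniform of type $k$ if and only if $I_{d,q}^{\,n}=I_{k,nq}$. Both sides equal $1$ at $t=0$. By (\ref{diff}), their logarithmic derivatives are $\frac{nq}t(1/\rho_{d,q}-1)$ and $\frac{nq}t(1/\rho_{k,nq}-1)$. The condition is therefore equivalent to
\begin{equation}\label{crit}
\rho_{d,q}=\rho_{k,nq}.
\end{equation}

In case 1 the numbers $(q+1)/d$ and $(nq+1)/k$ are both $1$, and in case 2 they are both $\frac12$. So (\ref{crit}) holds by Lemma 3(a).

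Conversely, assume (\ref{crit}) and apply Lemma 3(b). The terms in $t^2$ show that $(q+1)/d$ and $(nq+1)/k$ have a common value $x>0$. The terms in $t^4$ then give
$$0=x(1-x)\left(\frac{xd+1}{d+2}-\frac{xk+1}{k+2}\right)=\frac{x(1-x)(1-2x)(k-d)}{(d+2)(k+2)}.$$
Since $k>d$, either $x=1$ or $x=\frac12$. These give the values of $q$ and $k$ in cases 1 and 2. The bounds on $d$ and $n$ follow from $q>0$ and $k>d$. $\square$

\head{Comments.} The proof shows why $n$ disappears in the earlier calculations. The second and fourth moments say that the distinct points $(d,q)$ and $(k,nq)$ of the plane are collinear with $(0,-1)$ and, unless the slope is $1$, also with $(-2,-2)$. This leaves only the lines $q=d-1$ and $q=\frac d2-1$, wherever the second point lies.

The two parts of Lemma 3 have classical counterparts. Since $I_{d,p}(t)={}_2F_1(\frac p2,\frac{p+1}2;\frac d2;t^2)$, formula (\ref{refl}) is a case of Euler's linear transformation. Its version for integrals over spheres, which exchanges the Newton and Poisson kernels, is Corollary 2.7 of Artamoshin (2014). The expansion (b) corresponds to the beginning of Gauss's continued fraction for a quotient of contiguous hypergeometric functions.

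\head{Example.} There are hyperuniform walks with unequal parameters outside the list of Theorem 2. Take $d\geq2$, $n\geq2$, $X\sim\mathcal{D}(d+1,d,d-1,\ldots,d-1)$ and $k=n(d-1)+1$, so that $Q=k+2$. By (\ref{refl}) and (\ref{mom}),
$$\prod_{i=1}^nI_{d,q_i}(t)=\frac{1+t^2/d}{(1-t^2)^{(k+5)/2}},\qquad I_{k,Q}(t)=\frac{1+3t^2/k}{(1-t^2)^{(k+5)/2}}.$$
These agree when $k=3d$. Thus $\mathcal{D}(3,2,1,1,1)$ gives a hyperuniform walk of type $6$ in $\R^2$, and $\mathcal{D}(4,3,2,2)$ gives one of type $9$ in $\R^3$.

\section{The case $\mathcal{D}(d,\ldots,d)$}
Formula (\ref{refl}) also covers the walks of Le Ca\"er (2011), which are treated in Theorem 11 of Letac and Piccioni (2014). We extract the moments as the latter authors do. Vandermonde's identity then replaces their generating function computation, and handles even and odd $n$ together.

\head{Theorem 4.} Let $d,n\geq2$ and $X\sim\mathcal{D}(d,\ldots,d)$. Put
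$$N=\lfloor n/2\rfloor,\qquad a=\frac d2,\qquad b=\frac{n(d+1)}2-N,\qquad c=nd+\frac12-b,$$
so that $\{b,c\}=\{\frac{nd}2,\frac{nd+1}2\}$. Then
$$R^2\sim\sum_{i=0}^Nr_i\,\beta(a+i,c-a-i),\qquad r_i=\binom Ni\frac{(a)_i(b-a)_{N-i}}{(b)_N},$$
and for real $s\geq0$ the moment $\E(R^{2s})$ equals $M(s)=\dfrac{(a)_s(b+N)_s}{(b)_s(c)_s}$.

\head{Proof.} By (\ref{prod}) and (\ref{refl}),
$$\E\left((1-tRU_d)^{-nd}\right)=(1-t^2)^{-(b+N)}.$$
Compare the coefficients of $t^{2j}$, using (\ref{mom}), $(nd)_{2j}=4^j(b)_j(c)_j$ and $(2j)!=4^jj!(1/2)_j$. This gives $\E(R^{2j})=M(j)$ for all integers $j\geq0$. For real $s\geq0$, Vandermonde's identity $(b+s)_N=\sum_i\binom Ni(a+s)_i(b-a)_{N-i}$ and the relation $(a)_s(a+s)_i=(a)_i(a+i)_s$ yield
$$M(s)=\frac{(a)_s}{(c)_s}\,\frac{(b+s)_N}{(b)_N}=\sum_{i=0}^Nr_i\frac{(a+i)_s}{(c)_s}.$$
The $r_i$ are positive, their sum is $M(0)=1$, and $c-a-N=(n-1)(d-1)/2>0$. So the stated mixture is a probability on $(0,1)$ whose moment of order $s$ is $M(s)$. It has the same integer moments as $R^2$, and is therefore its law. $\square$

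\head{Comment.} For odd $n$ we have $c-a=Nd$ and $b-a=Nd+\frac12$. Then $M(s)$ is a positive multiple of the proper rational fraction $(b+s)_N/(a+s)_{Nd}$, whose residue $A_l$ at $s=-a-l$, for $0\leq l<Nd$, has sign $(-1)^l$. The density of $R^2$ is thus also $\sum_lA_lv^{a+l-1}$, which is the form given by Letac and Piccioni for odd $n$.

\section{References}

\bib{Artamoshin, S.} (2014) `The spherical ratio of two points and its integral properties.' arXiv:1411.1915.

\bib{De Gregorio, A. and Orsingher, E.} (2012) `Flying randomly in $\R^d$ with Dirichlet displacements.' \textit{Stochastic Process. Appl.} \textbf{122}: 676--713.

\bib{Demni, N.} (2009) `On generalized Cauchy--Stieltjes transforms of some Beta distributions.' arXiv:0902.0054.

\bib{Demni, N.} (2016) `Generalized Stieltjes transforms of compactly-supported probability distributions: further examples.' \textit{SIGMA} \textbf{12}: 035.

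\bib{Homei, H.} (2016) `Randomly weighted averages: a multivariate case.' arXiv:1603.00596.

\bib{Johnson, N.L. and Kotz, S.} (1990) `Randomly weighted averages: some aspects and extensions.' \textit{Amer. Statist.} \textbf{44}: 245--249.

\bib{Le Ca\"er, G.} (2010) `A Pearson random walk with steps of uniform orientation and Dirichlet distributed lengths.' \textit{J. Stat. Phys.} \textbf{140}: 728--751.

\bib{Le Ca\"er, G.} (2011) `A new family of solvable Pearson--Dirichlet random walks.' \textit{J. Stat. Phys.} \textbf{144}: 23--45.

\bib{Letac, G. and Piccioni, M.} (2014) `Dirichlet random walks.' \textit{J. Appl. Probab.} \textbf{51}: 1081--1099. Statement numbers refer to the 2013 preprint, arXiv:1310.6279.

\bib{Pitman, J.} (2018) `Random weighted averages, partition structures and generalized arcsine laws.' arXiv:1804.07896.

\bib{Van Assche, W.} (1987) `A random variable uniformly distributed between two independent random variables.' \textit{Sankhy\=a Ser. A} \textbf{49}: 207--211.

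\end{document}
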